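\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\title{A Pointwise Proof of Existence and Uniqueness for the
Stochastic Bellman Equation with Unbounded Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rinc\'on-Zapatero's theorem on the Bellman equation
with unbounded utility and correlated, unbounded shocks. The theorem assumes a
convergent series of bounding functions, and the Bellman operator turns an
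error bounded by one tail of this series into an error bounded by the next.
Existence, uniqueness and convergence of value iteration follow from this
pointwise inequality, with no fixed point theorem and no completeness theorem
for a space of integrable functions. The proof works under a weaker hypothesis
than the original one and yields explicit error bounds.
\end{abstract}

\section{Introduction}

With bounded utility, the Bellman equation of a discounted problem is solved by
Banach's Theorem, as in \citet{Blackwell65}. Unbounded utility has been treated
with weighted norms, see \citet{Wessels} and \citet{Boyd}, and with local
contractions, see \citet{RZRP}, \citet{MV} and \citet{MN}. \citet{RZ19},
henceforth RZ, extended the second method to Markov shocks with unbounded
support. The main result of RZ, Theorem 3.5, assumes that expected discounted
returns are dominated by the terms of a convergent series $\sum_t l_t$. It
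concludes that the Bellman equation has exactly one solution in a certain set of
Carath\'eodory functions, that this solution is the value function, and that
value iteration converges to it from every point of the set.\footnote{The
journal version, \citet{RZ24}, is also based on generalized contractions. All
numbers of results, and all our comments on proofs, refer to the 2019 text.}

The proof in RZ has four stages. The first is a fixed point theorem in which the
contraction constant is replaced by a nonlinear operator $L$, extending the
linear case of \citet{KTT}. The second is a completeness statement for a space
of Carath\'eodory functions, approached through quotients, projective limits and
an extension theorem. The third constructs $L$ and its domain for the Bellman
operator and checks six axioms. The fourth checks the hypotheses of a
verification theorem of \citet{SLP}.

We replace the first three stages by one inequality. Let $T$ be the Bellman
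operator, $M$ the conditional expectation, and $w_n=\sum_{t\ge n}l_t$. Then
\begin{equation}\label{idea}
M|f-g|\le Mw_n\quad\Longrightarrow\quad |Tf-Tg|\le w_{n+1}.
\end{equation}
The premise concerns integrals, but the conclusion holds at every point, and it
implies the premise of the next step. The same computation shows that the
iterates of $T$ converge uniformly on compact sets for \emph{every} value of the
shock. The solution is therefore an ordinary pointwise limit. The fourth stage
becomes a telescoping sum. Avoiding the second stage is a matter of substance as
well as of length: the function space of RZ need not be sequentially complete
(Appendix \ref{App:FS}).

We know of no proof of the full theorem other than by generalized contractions.
The weighted norm and spectral radius arguments of \citet{Toda} and
\citet{PSYeh} are short, but they give geometric convergence, which can fail
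under the hypotheses of RZ (Section \ref{Sect:Slow}). Among order-theoretic
results, that of \citet{Kami} is deterministic, and those of \citet{PSYang}
assume either a fixed point or an order completeness property that spaces of
continuous functions generally lack.

The ingredients of our proof are classical. Bounding successive approximations
by the tails of a series is the method of majorants; see for instance
\citet{Weissinger}. In dynamic programming, the closest antecedents are the tail
conditions of \citet{Schal} and, for countable state spaces, of \citet{HHW}; see
also \citet[Chapter 7]{BR}. Measuring a function only after taking its
conditional expectation is an idea present in the seminorms of RZ and in the
Q-transform of \citet{MST}. Our contribution is to observe that \eqref{idea}
suffices for the whole theorem, including continuity of the solution and
uniqueness in a set defined only by integral bounds.

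Section \ref{Sect:LC} introduces the tail argument by giving a short proof of
the abstract fixed point theorem of RZ. Section \ref{Sect:BO}, which does not
depend on Section \ref{Sect:LC}, proves the main theorem. Section
\ref{Sect:Appl} has two examples and Section \ref{Sect:Concl} concludes.
Appendix \ref{App:Proofs} states the textbook results we use and proves a
routine lemma. Appendix \ref{App:FS} gives the counterexample to completeness.

\section{Local Contractions}\label{Sect:LC}

Let $\{d_a\}_{a\in A}$ be pseudometrics that separate the points of a set $E$,
let $F\subseteq E$ be sequentially complete, and let $T:F\to F$. Write $d^{x,y}$
for the function $a\mapsto d_a(x,y)$. Inequalities and limits in $\R_+^A$ are
pointwise. Given $C\subseteq\R_+^A$ and $L:C\to\R^A_+$, the map $T$ is an
\emph{$L$-local contraction} if $d^{x,y}\in C$ and $d^{Tx,Ty}\le Ld^{x,y}$ for
all $x,y\in F$. We keep the labels of RZ for the hypotheses.\footnote{RZ also
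assumes (II) $L0=0$, includes a chain completeness condition in (I), and uses
$R_0\in C$. We need none of these.}

\begin{itemize}
\item[(I)] $C$ is closed under sums, and $0\le d\le d'\in C$ implies $d\in C$.
\item[(III)] $Ld\le Ld'$ whenever $d\le d'$ in $C$.
\item[(IV)] $L(d+d')\le Ld+Ld'$ for $d,d'\in C$.
\item[(V)] $L(\sup_N e_N)\le\sup_N Le_N$ for every increasing sequence
$\{e_N\}$ in $C$ that is bounded by an element of $C$.
\item[(VI)] For some $x_0\in F$ and $r_0\ge d^{x_0,Tx_0}$, the iterates
$r_t=L^tr_0\in C$ are defined for all $t\ge0$, and $\sum_t r_t<\infty$.
\end{itemize}

Put $R_n=\sum_{t\ge n}r_t$, so that $R_n\to0$, and
$V_F=\{x\in F: d^{x_0,x}\le R_0\}$.

\begin{theorem}[RZ, Theorem 2.5]\label{Th:FP}
An $L$-local contraction satisfying these hypotheses has exactly one fixed point
$x^*$ in $V_F$, and $d^{T^nx,x^*}\le 2R_n\to0$ for every $x\in V_F$.
\end{theorem}

\begin{proof}
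For $x,y\in F$ we have
\begin{equation}\label{shift0}
d^{x,y}\le R_n\quad\Longrightarrow\quad d^{Tx,Ty}\le R_{n+1}.
\end{equation}
Indeed, the functions $e_N=\min\{d^{x,y},\,r_n+\dots+r_N\}$ lie in $C$ and
increase to $d^{x,y}$. By (III) and (IV), $Le_N\le R_{n+1}$, so
$Ld^{x,y}\le R_{n+1}$ by (V).

Let $x_n=T^nx_0$ and $x\in V_F$. By \eqref{shift0}, $d^{x_n,T^nx}\le R_n$ for
all $n$. In particular $d^{x_0,Tx}\le r_0+R_1=R_0$, so $T$ maps $V_F$ into
itself. Taking $x=x_m$ gives $d^{x_n,x_{n+m}}\le R_n$. Hence $\{x_n\}$ has a
limit $x^*\in F$, and $d^{x_n,x^*}\le R_n$. The case $n=0$ says that
$x^*\in V_F$. By \eqref{shift0}, $x_{n+1}\to Tx^*$, so $Tx^*=x^*$. The triangle
inequality gives $d^{T^nx,x^*}\le2R_n$, which also proves uniqueness.
\end{proof}

This is still Picard iteration, as in RZ, but with a single estimate doing all
the work. For the Bellman operator we shall run the same argument pointwise.

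\section{The Stochastic Bellman Equation}\label{Sect:BO}

A real function of two variables is \emph{Carath\'eodory} if it is continuous in
the first and Borel in the second. The model $(X,Z,\Gamma,Q,U,\beta)$ satisfies
the following hypotheses of RZ.

\begin{itemize}
\item[(B1)] The endogenous states and the shocks form Borel sets
$X\subseteq\R^l$ and $Z\subseteq\R^k$.
\item[(B2)] The discount factor $\beta$ lies in $(0,1)$.
\item[(B3)] Each $Q_z$, $z\in Z$, is a Borel probability measure on $Z$, and
$z\mapsto Q_z(B)$ is Borel for each Borel set $B$.
\item[(B4)] The feasible sets $\Gamma(x,z)\subseteq X$ are nonempty and compact,
and $\Gamma$ is a continuous correspondence.
\item[(B5)] The utility $U(x,y,z)$ is a Carath\'eodory function on $D\times Z$,
where $D$ is the set of pairs $(x,y)$ with $y\in\Gamma(x,z)$ for some $z$.
\end{itemize}

Given $(x_0,z_0)$, let $\{z_t\}$ be the Markov chain with kernel $Q$ that starts
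at $z_0$. A \emph{plan} chooses each $x_{t+1}\in\Gamma(x_t,z_t)$ as a Borel
function of $(z_0,\dots,z_t)$. Its return is $\E\sum_{t\ge0}\beta^tU_t$, where
$U_t=U(x_t,x_{t+1},z_t)$. The \emph{value function} $v(x_0,z_0)$ is the supremum
of the returns of all plans.

Let $\cK$ be the family of nonempty compact subsets of $X$, and let $\cL$ be the
vector space of Carath\'eodory functions $f$ on $X\times Z$ such that
\[
p_{K,z}(f):=\int_Z\max_{x\in K}|f(x,z')|\,Q_z(dz')<\infty
\qquad(K\in\cK,\ z\in Z).
\]
Equalities and inequalities between functions are meant at every point. For
$f\in\cL$, and also for Borel $f$ with values in $[0,\infty]$, put
$Mf(y,z)=\int_Zf(y,z')\,Q_z(dz')$. The Bellman equation is $f=Tf$, where, for
$f\in\cL$,
\[
Tf(x,z)=\max_{y\in\Gamma(x,z)}\{U(x,y,z)+\beta Mf(y,z)\}.
\]
We write $G^f(x,z)$ for the set of maximizers, and $\psi=T0$. The following
consequence of the maximum theorems is proved in Appendix \ref{App:Proofs}.

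\begin{lemma}\label{Lem:Max}
Assume (B1)--(B5) and let $f\in\cL$. Then $Tf$ is a Carath\'eodory function and
$G^f$ has a Borel selection. For each $z$, the correspondence $G^f(\cdot,z)$ is
upper hemicontinuous with nonempty compact values.
\end{lemma}

The last hypothesis limits growth.

\begin{itemize}
\item[(B6$'$)] There are nonnegative functions $l_0,l_1,\ldots$ in $\cL$ such
that $|\psi|\le l_0$,
\begin{equation}\label{drift}
\beta Ml_t(y,z)\le l_{t+1}(x,z)\qquad\text{whenever }y\in\Gamma(x,z),
\end{equation}
and $R_0(K,z):=\sum_{t\ge0}p_{K,z}(l_t)<\infty$ for all $K\in\cK$, $z\in Z$.
\end{itemize}

Hypothesis (B6) of RZ is the same, except that \eqref{drift} is replaced by the
stronger inequality
$\beta\int_Z\max_{y\in\Gamma(x,z)}l_t(y,z')\,Q_z(dz')\le l_{t+1}(x,z)$. Thus
(B6) implies (B6$'$), with the same $l_t$ and $R_0$. As in RZ, solutions are
sought in
\[
V=V(0,R_0)=\{f\in\cL:\ p_{K,z}(f)\le R_0(K,z)\text{ for all }K\in\cK,\ z\in Z\}.
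\]

Define the tails
\[
w_n=\sum_{t\ge n}l_t,\qquad R_n(K,z)=\sum_{t\ge n}p_{K,z}(l_t),\qquad
\varepsilon_{n+1}(K,z)=\beta R_n(\Gamma(K,z),z).
\]
Here $\Gamma(K,z)=\bigcup_{x\in K}\Gamma(x,z)$ is compact by (B4). Hence
$R_n(K,z)$ and $\varepsilon_n(K,z)$ are finite and tend to $0$, for every $K$
and $z$. The functions $w_n$ may be infinite at some points, which will do no
harm. Integrating nonnegative series term by term, we see that
$Mw_n(y,z)=R_n(\{y\},z)$ and that, for Carath\'eodory $f$,
\begin{equation}\label{integrate}
|f|\le w_n\quad\Longrightarrow\quad p_{K,z}(f)\le R_n(K,z)\ \text{ for all }K,z.
\end{equation}

\begin{lemma}\label{Lem:Shift}
Assume (B1)--(B5) and (B6\/$'$). If $f,g\in\cL$ and $M|f-g|\le Mw_n$, then
\[
|Tf-Tg|\le w_{n+1}\qquad\text{and}\qquad
\max_{x\in K}|Tf-Tg|(x,z)\le\varepsilon_{n+1}(K,z)\ \text{ for all }K,z.
\]
\end{lemma}

\begin{proof}
Two maxima differ by at most the supremum of the absolute difference of the
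maximands, so
\[
|Tf-Tg|(x,z)\le\sup_{y\in\Gamma(x,z)}\beta M|f-g|(y,z)
\le\sup_{y\in\Gamma(x,z)}\ \sum_{t\ge n}\beta Ml_t(y,z).
\]
The term of index $t$ is at most $l_{t+1}(x,z)$, by \eqref{drift}. If $x\in K$,
it is also at most $\beta p_{\Gamma(K,z),z}(l_t)$, because $y\in\Gamma(K,z)$.
\end{proof}

The next result contains Theorem 3.5 of RZ. The measurable selection that is
assumed there is part of the conclusion here.

\begin{theorem}\label{Th:Main}
Assume (B1)--(B5) and (B6\/$'$).
\begin{itemize}
\item[(a)] The Bellman equation has exactly one solution $v^*$ in $V$. For all
$f\in V$, $K\in\cK$ and $z\in Z$, we have $T^nf(\cdot,z)\to v^*(\cdot,z)$
uniformly on $K$, and
\[
p_{K,z}(T^nf-v^*)\le2R_n(K,z)\to0 .
\]
\item[(b)] The solution $v^*$ is the value function. The optimal policy
correspondence $\Gamma^*=G^{v^*}$ has a Borel selection, and every such
selection generates an optimal plan. For each $z$, $\Gamma^*(\cdot,z)$ is upper
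hemicontinuous with nonempty compact values.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $f\in V$. Taking $K=\{y\}$ in the definition of $V$ gives
$M|f|\le Mw_0$. Lemma \ref{Lem:Shift} with $g=0$ then gives
$|Tf|\le|\psi|+w_1\le w_0$. Hence $Tf\in V$, by Lemma \ref{Lem:Max} and
\eqref{integrate}. In particular, the functions $v_n=T^n0$ lie in $V$ and
satisfy $|v_n|\le w_0$.

The first conclusion of Lemma \ref{Lem:Shift} implies its hypothesis for $Tf$,
$Tg$ and $n+1$. By induction, for all $f\in V$ and $n\ge1$,
\begin{equation}\label{iterates}
|T^nf-v_n|\le w_n,\qquad
\max_{x\in K}|T^nf-v_n|(x,z)\le\varepsilon_n(K,z).
\end{equation}

Take $f=v_m$, so that $T^nf=v_{n+m}$. By the second inequality, for every $z$
the sequence $v_n(\cdot,z)$ is uniformly Cauchy on compact sets. Its pointwise
limit $v^*$ is Borel in $z$. It is continuous in $x$ on compact sets, hence
along convergent sequences, hence on $X$. Letting $m\to\infty$ gives
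$|v^*|\le w_0$ and $|v^*-v_n|\le w_n$. Thus $v^*\in V$ by \eqref{integrate}, and
Lemma \ref{Lem:Shift} yields
\[
|Tv^*-v_{n+1}|(x,z)\le\varepsilon_{n+1}(\{x\},z)\to0 .
\]
So $Tv^*=v^*$.

For arbitrary $f\in V$, the second inequality in \eqref{iterates} shows that
$T^nf(\cdot,z)\to v^*(\cdot,z)$ uniformly on compact sets. If $Tf=f$, this
forces $f=v^*$. The first inequality gives $|T^nf-v^*|\le2w_n$, and
\eqref{integrate} turns this into the stated bound.

(b) Fix $(x_0,z_0)$ and a plan. Since $x_{t+1}$ is a function of
$(z_0,\dots,z_t)$, the Markov property gives
\begin{equation}\label{markov}
\E\,h(x_{t+1},z_{t+1})=\E\,Mh(x_{t+1},z_t)
\end{equation}
for $h\in\cL$, provided that $h\ge0$ or $h(x_{t+1},z_{t+1})$ is integrable. The
action $x_1$ is not random. Put $c_j=\beta Ml_{j-1}(x_1,z_0)$ for $j\ge1$, so
that $\sum_jc_j=\beta R_0(\{x_1\},z_0)<\infty$. For $t\ge1$ and $s\ge0$,
applying \eqref{markov} and \eqref{drift} $t-1$ times gives
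\[
\beta^t\,\E\,l_s(x_t,z_t)\le\beta\,\E\,l_{s+t-1}(x_1,z_1)=c_{s+t}.
\]
Since $U_t\le\psi(x_t,z_t)\le l_0(x_t,z_t)$ and $|v^*|\le\sum_sl_s$, it follows
that
\begin{equation}\label{transversality}
\beta^t\,\E\,U_t^+\le c_t,\qquad
\beta^t\,\E\,|v^*(x_t,z_t)|\le\sum_{j\ge t}c_j\to0 .
\end{equation}
By the first bound, and monotone convergence applied to positive and negative
parts, the return of the plan is well defined in $[-\infty,\infty)$ and equals
$\lim_n\sum_{t<n}\beta^t\E\,U_t$.\footnote{RZ uses $|U_t|\le l_0(x_t,z_t)$ at
this point. Hypothesis (B6) gives only the upper bound, so we allow a plan to
have return $-\infty$. The telescoping that follows is the classical
verification argument; see \citet[Theorem 9.2]{SLP}.}

The Bellman equation gives $U_t\le v^*(x_t,z_t)-\beta Mv^*(x_{t+1},z_t)$.
Multiply by $\beta^t$, take expectations using \eqref{markov}, and add:
\[
\sum_{t<n}\beta^t\,\E\,U_t\le v^*(x_0,z_0)-\beta^n\,\E\,v^*(x_n,z_n).
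\]
By \eqref{transversality}, the return is at most $v^*(x_0,z_0)$. By Lemma
\ref{Lem:Max}, $G^{v^*}$ has a Borel selection. For any such selection $\sigma$,
the plan $x_{t+1}=\sigma(x_t,z_t)$ turns the inequalities of this paragraph into
equalities. This plan is therefore optimal, and $v=v^*$. The remaining
properties of $\Gamma^*$ are given by Lemma \ref{Lem:Max}.
\end{proof}

RZ identifies $f$ and $g$ when all the seminorms of $f-g$ vanish. The theorem
holds in that reading too. Equivalent functions have $Mf=Mg$, so $Tf=Tg$
everywhere. If $f\in V$ is equivalent to $Tf$, then $T(Tf)=Tf$; hence $Tf=v^*$,
and $f$ is equivalent to $v^*$.

\section{Applications}\label{Sect:Appl}

The two examples below are not needed for the proof. They show how Theorem
\ref{Th:Main} relates to earlier results.

\subsection{Portfolio choice}

Hypothesis (B6$'$) is strictly weaker than (B6). Let $X=Z=\R^k_+$, where $x$
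lists the amounts invested in $k$ assets and $z$ their gross returns, which are
i.i.d.\ with law $\mu$ and finite mean. With $0<\theta\le1$ and
$\Delta=\{a\in\R^k_+:\sum_ia_i\le1\}$, put
\[
\Gamma(x,z)=(z\cdot x)\Delta,\qquad
U(x,y,z)=\Big(\max\Big\{z\cdot x-\sum_iy_i,\,0\Big\}\Big)^{\theta}.
\]
Then (B1)--(B5) hold and $\psi(x,z)=(z\cdot x)^\theta$ belongs to $\cL$. Let
\[
\alpha=\max_{a\in\Delta}\int_Z(z\cdot a)^\theta\mu(dz),\qquad
\overline\alpha=\int_Z\max_iz_i^\theta\,\mu(dz).
\]
If $\alpha\beta<1$, the usual growth condition for this model, then (B6$'$)
holds with $l_t=(\alpha\beta)^t\psi$. In contrast, (B6) forces
$l_t\ge(\overline\alpha\beta)^t\psi$ by induction, so it requires
$\overline\alpha\beta<1$. This is the growth condition of an investor who knows
tomorrow's returns. For $\theta=1$ and two independent exponential returns with
mean one, $\alpha=1$ and $\overline\alpha=3/2$. Then (B6$'$) holds for every
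$\beta<1$, while (B6) requires $\beta<2/3$.

\subsection{Slow convergence}\label{Sect:Slow}

Let $X$ be a single point, $Z=\{1,2,\dots\}$, $Q_z$ the unit mass at $z+1$, and
$U=\beta^{-z}z^{-2}$. The functions $l_t(z)=\beta^{-z}(z+t)^{-2}$ satisfy (B6)
with equalities, and $T^n0=l_0+\dots+l_{n-1}$. Thus $v^*-T^n0=w_n$, so the bound
$|v^*-v_n|\le w_n$ is attained, and at each $z$ the error is of order $1/n$. If
$T$, or a power of $T$, were a contraction for a weighted supremum norm on an
invariant set containing $0$, the error would decay geometrically at each $z$.
Contraction in such a norm is therefore unavailable under (B1)--(B6).

\section{Conclusions}\label{Sect:Concl}

The existence and uniqueness theorem of RZ follows from the fact that $T$ moves
an error bound from one tail of $\sum_tl_t$ to the next. The seminorms $p_{K,z}$
are needed to state the growth hypothesis and to describe the set in which the
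solution is unique, but no property of the topology they generate is needed.
Arguing pointwise also moves the maximum in the growth hypothesis outside the
expectation, and gives convergence of value iteration at every value of the
shock.

\appendix

\section{Proof of the auxiliary lemma}\label{App:Proofs}

We use the following results from \citet{AB}. Let $S$ and $Y$ be separable
metric spaces, and let $\Phi$ be a continuous correspondence from $S$ to $Y$
with nonempty compact values. For a real function $h$, consider the problem
$m(s)=\max_{y\in\Phi(s)}h(y,s)$.

\begin{itemize}
\item[(i)] The image of a compact set under $\Phi$ is compact (Lemma 17.8). A
Carath\'eodory function on $Y\times S$ is jointly Borel (Lemma 4.51).
\item[(ii)] If $h$ is continuous on the graph of $\Phi$, then $m$ is continuous,
and the maximizers form an upper hemicontinuous correspondence with nonempty
compact values (Berge's Theorem, 17.31).
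\item[(iii)] If $h$ is Carath\'eodory on $Y\times S$, then $m$ is Borel and the
maximizers admit a Borel selection (Measurable Maximum Theorem, 18.19; a
continuous correspondence is weakly measurable).
\end{itemize}

Item (i) gives the compactness of $\Gamma(K,z)$ and the measurability of the
random variables in Section \ref{Sect:BO}. The argument below is standard, and
is essentially the one that opens the proof of Lemma A.3 in RZ.

\begin{proof}[Proof of Lemma \ref{Lem:Max}]
The function $Mf$ is finite, and it is Borel in $z$ by (B3). If $y_j\to y$ in
$X$, then $K=\{y,y_1,y_2,\dots\}$ is compact, and the $Q_z$-integrable function
$\max_{x\in K}|f(x,\cdot)|$ dominates every $f(y_j,\cdot)$. Hence
$Mf(y_j,z)\to Mf(y,z)$. It follows that $U(x,y,z)+\beta Mf(y,z)$ is
Carath\'eodory on $D\times Z$. For fixed $z$, apply (ii) to
$\Phi=\Gamma(\cdot,z)$, whose graph lies in $D$. This gives the continuity of
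$Tf(\cdot,z)$ and the properties of $G^f(\cdot,z)$. Then apply (iii) with
$S=X\times Z$, $Y=D$ and $\Phi(x,z)=\{x\}\times\Gamma(x,z)$. This shows that
$Tf$ is Borel and that $G^f$ has a Borel selection.
\end{proof}

\section{The function space}\label{App:FS}

Lemma 3.1 of RZ asserts that $\cL$ is complete for the seminorms $p_{K,z}$. A
Cauchy sequence does have a limit for each measure $Q_z$ separately, but these
limits need not come from a single Borel function. This explains why we did not
deduce Theorem \ref{Th:Main} from Theorem \ref{Th:FP}. Nothing above depends on
this appendix.

\begin{proposition}
There is a model satisfying (B1)--(B6) in which a Cauchy sequence of elements of
$V$ has no limit in $\cL$.
\end{proposition}

\begin{proof}
Let $X$ be a single point, let $Z$ be the Cantor set, identified with
$\{0,1\}^{\N}$, and let $f_n(z)$ be the $n$th coordinate of $z$. For
$c\in\{0,1\}$, let $\mathcal M_c$ be the set of probability measures $\mu$ on
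$Z$ with $\int|f_n-c|\,d\mu\to0$, that is, under which $f_n\to c$ in
probability. \citet{Blackwell80} proved that no Borel function $f$ satisfies
$f=c$ $\mu$-almost surely for both values of $c$ and all $\mu\in\mathcal M_c$.

The probability measures on $Z$ form a compact metrizable space, on which
$\mu\mapsto\mu(B)$ is Borel for each Borel set $B$. So
$\mathcal M_0\cup\mathcal M_1$ is a Borel set, and it is clearly uncountable. By
the Borel isomorphism theorem there is a Borel bijection $z\mapsto Q_z$ from $Z$
onto it; see \citet[Sections 15.B and 17.E]{Kechris}. This kernel satisfies
(B3). With $U=1$ and $l_t=\beta^t$, all of (B1)--(B6) hold, and $f_n\in V$. For
each $z$ the sequence $\{f_n\}$ converges to a constant in $L^1(Q_z)$, so it is
Cauchy for every seminorm. A limit in $\cL$ would be a Borel function of the
kind that Blackwell's theorem excludes.
\end{proof}

\end{document}
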